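\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Mab}{M_{\underline a,\underline b}}
\newcommand{\modse}{\mathfrak{M}_{\sec\geq0}}
\newcommand{\hp}{\tfrac{p_1}{2}}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SO}{SO}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\begin{document}

\title[Moduli spaces by cutting and pasting]{Moduli Spaces of Nonnegatively Curved Metrics by Cutting and Pasting}
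\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goodman proved that the moduli space of nonnegatively curved metrics has infinitely many connected components on every homotopy 7-sphere, and on many of the 2-connected 7-manifolds of Goette, Kerin and Shankar. We give a short proof which covers all of these manifolds with finite fourth cohomology. In place of orbifold index theory we use a smooth cobordism of positive scalar curvature, obtained by gluing four Seifert fibrations so that their singular fibers cancel. It shows that the Kreck-Stolz invariant is a nonconstant polynomial along a suitable family.
\end{abstract}

\maketitle

Every smooth manifold homeomorphic to \(S^7\) carries a metric of nonnegative sectional curvature. The first exotic example is due to Gromoll and Meyer \cite{GM}, the \(S^3\) bundles over \(S^4\) were treated by Grove and Ziller \cite{GZ}, and the remaining cases by Goette, Kerin and Shankar \cite{GKS}. All of these spheres occur in a family of nonnegatively curved 2-connected 7-manifolds \(\Mab\), indexed by two triples of integers, which we recall in Section~\ref{mfds}.

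Once such metrics exist, one can ask how many there are up to deformation and isometry. This is a question about
\[\modse(M)=\{g \mid \sec(g)\geq0\}/\mathrm{Diff}(M),\]
with the quotient of the \(C^\infty\) topology. We prove

\begin{main}\label{main}
If \(H^4(\Mab,\Z)\) is finite, then \(\modse(\Mab)\) has infinitely many connected components.
\end{main}

Goodman \cite[Theorem A]{G2} proved this when \(H^4(\Mab,\Z)\) has odd order and \(\gcd(a_1,b_1)=1\). In the other cases he obtained the conclusion for some member of the family sharing several invariants with \(\Mab\) \cite[Theorem C]{G2}. Theorem~\ref{main} contains both statements. Since by \cite{GZ,GKS} each homotopy 7-sphere is one of the \(\Mab\), it also contains his

\begin{maincor}\label{cor}
The space \(\modse(\Sigma)\) has infinitely many connected components for every smooth manifold \(\Sigma\) homeomorphic to \(S^7\).
\end{maincor}

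Components will be told apart by the \(s\) invariant of Kreck and Stolz \cite{KS}, a descendant of the relative index of Gromov and Lawson \cite{GL}. Wraith \cite{W} applied it to positive Ricci curvature on homotopy spheres. Dessai \cite{D} and Goodman \cite{G1} treated nonnegative curvature on \(S^3\) bundles over \(S^4\), where the associated disc bundle is a coboundary of positive scalar curvature. A general \(\Mab\) is only an orbifold \(S^3\) bundle, and its disc bundle is singular. The bulk of \cite{G2} is devoted to evaluating the contribution of the singular set to the orbifold index theorem.

Our observation is that this contribution, which we call \(\delta\), never has to be evaluated. We take the one-parameter family \(M_t\) used in \cite{G2}, and note that near the singular set one passes from \(M_t\) to \(M_{t+1}\) by a twist which does not depend on \(t\). Hence \(M_{t+1}\sqcup M_{t-1}\) is joined to \(M_t\sqcup M_t\) by a \emph{smooth} spin cobordism of positive scalar curvature. The original formula of Kreck and Stolz then shows that \(\delta\) is affine in \(t\). The rest of \(s\) is an elementary polynomial of degree at least two. So \(s\) is unbounded, and it is periodic modulo \(\Z\), which is what the diffeomorphism classification requires. No inertia orbifolds, Dedekind sums or curvature integrals appear.

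The family \(M_t\), the metrics, the use of Crowley's classification, and the use of the classifying space of the base orbifold all follow \cite{G2}. Removing a singular set by a bordism of its normal data is an old device from transformation groups \cite{CF}. No result of \cite{G2} is assumed.

Section~\ref{pre} lists the results we quote. In Section~\ref{ks} we define \(\delta\) and show that it is a cobordism invariant, and in Section~\ref{mfds} we build the cobordism. Theorem~\ref{main} is proved in Section~\ref{proof}, using a cohomology computation which occupies Section~\ref{pont}.

\section{Preliminaries}\label{pre}

Cohomology has integer coefficients unless others are shown. A \emph{rational sphere} is a closed oriented 7-manifold with the rational cohomology of \(S^7\). A metric is \emph{product-like} if it is a product on a collar of the boundary.

\subsection{Orbifolds}
With real coefficients, the theorems of de Rham and Stokes, Poincar\'e-Lefschetz duality, the Thom isomorphism and Chern-Weil theory hold for compact oriented orbifolds; see \cite{S,ALR}. In particular, by the usual proofs, the signature and the Pontryagin numbers of a boundary vanish.

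Let \(Z\) be a compact oriented 8-orbifold whose boundary is a union of rational spheres, possibly empty. Then \(H^4(Z,\partial Z;\R)\cong H^4(Z,\R)\), so the intersection product \(x\cdot y\) is defined on \(H^4(Z,\R)\). Set
\[\lambda(Z)=\frac{p_1(Z)\cdot p_1(Z)-4\sign(Z)}{2^7\cdot7}.\]
By the Mayer-Vietoris sequence, \(\lambda\) is additive when two such orbifolds are glued along their boundaries. It vanishes if \(Z\) is closed and bounds.

Suppose such an orbifold \(W\) is the disc bundle \(\pi:W\to B\) of an oriented rank 4 orbifold vector bundle \(E\) over a closed, connected, oriented 4-orbifold, and that \(e=\int_Be(E)\neq0\). The Thom class generates \(H^4(W,\partial W;\R)\) and maps to \(\pi^*e(E)\). Therefore
\begin{equation}\label{int}
\pi^*x\cdot\pi^*y=\frac1e\int_Bx\int_By\qquad\text{for }x,y\in H^4(B,\R).
\end{equation}
As \(TW=\pi^*(TB\oplus E)\), it follows that
\begin{equation}\label{lam}
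\lambda(W)=\frac1{2^5\cdot7}\left(\frac{p^2}{e}-\frac{e}{|e|}\right),\qquad\text{where } p=\int_B\hp(TB\oplus E).
\end{equation}

\subsection{Rational spheres}
A spin rational sphere \(M\) has a linking form \(\lk:H^4(M)\times H^4(M)\to\Q/\Z\), a spin characteristic class \(\hp(M)\in H^4(M)\), and an Eells-Kuiper invariant \(\mu(M)=\lambda(Z)\bmod\Z\), where \(Z\) is any compact spin manifold bounded by \(M\) \cite{EK}. We use the following form of the classification; see also \cite{CN}.

\begin{thm}[{Crowley \cite[Theorem A(4)]{Cr}}]\label{class}
Two 2-connected rational spheres \(M,M'\) are diffeomorphic if \(\mu(M)=\mu(M')\) and some isomorphism \(H^4(M)\to H^4(M')\) preserves \(\lk\) and \(\hp\).
\end{thm}

\subsection{Kreck-Stolz invariant}
To a spin rational sphere \(M\) with a metric \(g\) of positive scalar curvature, Kreck and Stolz assign a number \(s(M,g)\in\Q\) with the following properties \cite[Proposition 2.13]{KS}. It is preserved by spin isometries, changes sign with the orientation, and is constant along paths of metrics with \(\scal>0\). If \(h\) is a product-like metric on a compact spin 8-manifold \(Z\) whose boundary components \((M_i,g_i)\) are as above, then
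\begin{equation}\label{KS}
\sum_i s(M_i,g_i)=\ind(D_h)-\lambda(Z).
\end{equation}
Here the Dirac index \(\ind(D_h)\) is an integer, and it is zero if \(\scal(h)>0\). In particular \(s(M,g)\equiv-\mu(M)\bmod\Z\).

\begin{lem}[\cite{BKS,DKT,BG}]\label{comps}
On a simply connected spin rational sphere \(M\), metrics with \(\sec\geq0\), \(\scal>0\) and different values of \(|s|\) lie in different connected components of \(\modse(M)\).
\end{lem}

The reason is that \(M\) is not flat, so a metric with \(\sec\geq0\) immediately acquires \(\scal>0\) under the Ricci flow. The flow is continuous in the initial metric and commutes with diffeomorphisms, so \(|s|\) extends to a locally constant function on \(\modse(M)\).

\section{Kreck-Stolz Invariant and Cobordisms of Orbifold Bundles}\label{ks}

Let \(S^3\subset\HH\) be the unit quaternions, and let \(J=S^3\times S^3=\Spin(4)\) act on \(\HH\) by \((g,h)v=gvh^{-1}\). An \emph{admissible bundle} is a compact manifold \(N\) with a right action of \(J\), together with a spin structure on its \emph{base} \(N/J\), such that \(J\) acts with finite stabilizers on \(N\) and freely on \(N\times S^3\). Reversing the orientation of the base gives \(-N\). Put
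\[M(N)=N\times_JS^3,\qquad W(N)=N\times_JD^4.\]
These are the sphere and disc bundles of a spin vector bundle over a spin orbifold. Thus \(M(N)\) is a spin manifold and \(W(N)\) is a spin orbifold.

Give \(S^3\) the round metric, and fix a product-like \(\SO(4)\)-invariant extension to \(D^4\) with \(\sec\geq0\) and \(\scal>0\). Let \(F\) be \(S^3\) or \(D^4\), and let \(\ep F\) be \(F\) with lengths scaled by \(\ep\). An invariant metric on \(N\) induces a quotient metric \(g_\ep\) on \((N\times\ep F)/J\). The next lemma is a familiar one; compare \cite{LY}.

\begin{lem}\label{psc}
If \(J\) acts freely on \(N\times F\), then \(\scal(g_\ep)>0\) for all small \(\ep\). If moreover \(\sec(N)\geq0\), then \(\sec(g_\ep)\geq0\).
\end{lem}

\begin{proof}
The second claim is O'Neill's formula. For the first, choose \(c>0\) such that at each point of \(F\) some orthonormal pair \(Y_1,Y_2\) spans a plane of curvature at least \(c\). A vector \((X,Y_m)\) is horizontal in \(N\times\ep F\) when
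\[\langle X,\xi_N\rangle+\ep^2\langle Y_m,\xi_F\rangle=0\]
for all action fields \((\xi_N,\xi_F)\) of \(J\). Since \(J\) acts locally freely on the compact manifold \(N\), there is a solution \(X=X_m\) of length \(O(\ep^2)\), uniformly on \(N\times F\). For small \(\ep\), the horizontal plane spanned by \((X_1,Y_1)\) and \((X_2,Y_2)\) has curvature at least \(c/(2\ep^2)\). All sectional curvatures of \(N\times\ep F\) are bounded below independently of \(\ep\). By O'Neill's formula, \(\scal(g_\ep)\geq c\ep^{-2}-\mathrm{const}\).
\end{proof}

Let \(N\) be a closed 10-dimensional admissible bundle with an invariant metric, such that \(M(N)\) is a rational sphere. For small \(\ep\) the number
\begin{equation}\label{delta}
\delta(N)=s(M(N),g_\ep)+\lambda(W(N))
\end{equation}
is defined and does not depend on \(\ep\). Clearly \(\delta(-N)=-\delta(N)\).

\begin{lem}\label{cob}
Let \(V\) be an 11-dimensional admissible bundle with \(\partial V=N_0\sqcup N_1\sqcup\dots\sqcup N_r\). Suppose that \(J\) acts freely on \(N_0\), and that \(M(N_1),\dots,M(N_r)\) are rational spheres. Then, for any invariant metrics on the \(N_i\),
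\[\delta(N_1)+\dots+\delta(N_r)=0.\]
\end{lem}

\begin{proof}
The boundary of the spin orbifold \(W(V)\) is the union of \(W(N_1),\dots,W(N_r)\) and
\[Z=M(V)\cup_{M(N_0)}W(N_0).\]
Hence \(\lambda(Z)+\sum_{i\geq1}\lambda(W(N_i))=0\).

Since \(J\) acts freely on \(V\times S^3\) and on \(N_0\times D^4\), the space \(Z\) is a spin \emph{manifold}. Its boundary components are \(-M(N_1),\dots,-M(N_r)\). Extend the given metrics to an invariant product-like metric on \(V\). The metrics \(g_\ep\) on \(M(V)\) and \(W(N_0)\) are product-like and agree on \(M(N_0)\). By Lemma~\ref{psc}, for small \(\ep\) they form a metric of positive scalar curvature on \(Z\). Now \eqref{KS} gives \(\sum_{i\geq1}s(M(N_i),g_\ep)=\lambda(Z)\), and the lemma follows.
\end{proof}

\section{Highly Connected 7-Manifolds and a Four-Term Cobordism}\label{mfds}

Consider the following subgroups of \(S^3\):
\[K_-=\{e^{i\theta}\}\cup\{e^{i\theta}j\},\qquad K_+=\{e^{j\theta}\}\cup\{e^{j\theta}i\},\qquad Q=\{\pm1,\pm i,\pm j,\pm k\}.\]
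For \(r\equiv1\bmod4\), let \(\rho_r\) be the endomorphism of \(K_\pm\) which is the \(r\)-th power map on the identity component and the identity on \(Q\). Let \(K_\pm\) act linearly on \(D^2\) with \(\partial D^2=K_\pm/Q\). Explicitly, \(e^{i\theta}\in K_-\) sends \(z\) to \(e^{4i\theta}z\), and \(j\) sends \(z\) to \(\bar z\). If \(K_-\) and \(K_+\) act on a space \(F\) and the two actions agree on \(Q\), put
\[Y(F)=(F\times D^2)/K_-\ \cup_{F/Q}\ (F\times D^2)/K_+.\]
The two halves of such a space are indicated by subscripts \(\pm\).

Let \(\underline a=(a_1,a_2,a_3)\) and \(\underline b=(b_1,b_2,b_3)\) be triples of integers with
\begin{equation}\label{cond}
a_m\equiv b_m\equiv1\bmod4,\qquad\gcd(a_1,a_2\pm a_3)=\gcd(b_1,b_2\pm b_3)=1.
\end{equation}
Embed \(K_-\) in \(G=S^3\times J\) by \((\rho_{a_1},\rho_{a_2},\rho_{a_3})\), and \(K_+\) by \((\rho_{b_1},\rho_{b_2},\rho_{b_3})\). Both groups then act on every left \(G\)-space. On \(P=Y(G)\), right multiplication defines a cohomogeneity one action of \(G\) whose singular orbits have codimension two. By the theorem of Grove and Ziller \cite{GZ}, such a manifold has an invariant metric with \(\sec\geq0\); we fix one.

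The kernel \(\Gamma\subset K_-\) of \(\rho_{a_1}\) is cyclic of order \(|a_1|\). It acts on \(D^2\) with weight \(4\), and on \(\HH=\C\oplus\C j\) with weights \(a_2-a_3\) and \(a_2+a_3\). By \eqref{cond} these weights are prime to \(a_1\). The same holds for \(K_+\). Thus \(J\) acts on \(P\) with finite stabilizers, freely where \(z\neq0\), and it acts freely on \(P\times S^3\). The manifolds of Goette, Kerin and Shankar are
\[\Mab=P/\Delta S^3=P\times_JS^3=Y(S^3\times S^3),\]
where \(\Delta S^3\subset J\) is the diagonal. By \cite[Theorem B]{GKS}, \(\Mab\) is 2-connected and \(H^4(\Mab)\cong\Z/n\Z\), where
\[8n=a_1^2(b_2^2-b_3^2)-b_1^2(a_2^2-a_3^2).\]
From now on \(n\neq0\), so \(\Mab\) is a rational sphere.

The base \(B=P/J=Y(S^3)\) depends only on \(a_1\) and \(b_1\). It is a spin orbifold: \(P\) is 2-connected, so the horizontal bundle of \(P\to B\) is spin, and the action of the simply connected group \(J\) lifts to its spin structure. We fix an orientation of \(B\). Then \(P\) is an admissible bundle.

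Put \(\alpha=a_2-a_3\) and \(\beta=b_2-b_3\), which are multiples of \(4\). Following \cite[Section 6]{G2}, define for \(t\in\Z\)
\begin{align*}
\underline a(t)&=(a_1,\ a_2+ta_1^2\beta,\ a_3+ta_1^2\beta),\\
\underline b(t)&=(b_1,\ b_2+tb_1^2\alpha,\ b_3+tb_1^2\alpha).
\end{align*}
These triples satisfy \eqref{cond} and give the same \(n\). We obtain admissible bundles \(P_t\) over the fixed base \(B\). Write \(M_t=M(P_t)\), \(W_t=W(P_t)\) and \(E_t=P_t\times_J\HH\), so that \(M_0=\Mab\).

\begin{lem}\label{affine}
For all \(t\in\Z\) we have \(\delta(P_{t+1})-2\delta(P_t)+\delta(P_{t-1})=0\).
\end{lem}

\begin{proof}
We use one gluing operation twice. Let \(V,V'\) be admissible bundles with the same base \(C\), which are isomorphic over a compact domain \(A\subset\partial C\). Gluing \(V\) to \(-V'\) by the isomorphism and smoothing corners gives a bundle over \(C\cup_A-C\). This partial double of a spin orbifold is spin, so the new bundle is admissible. Its boundary lies over the double of \(\partial C\setminus\operatorname{int}A\).

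We write formulas for the half \(B_-\) only. Those for \(B_+\) result from exchanging \(i\) with \(j\) and \(\underline a\) with \(\underline b\).

\smallskip
\emph{Step 1: comparing \(P_t\) with \(P_{t+1}\).} Over \(B_-\), the bundle \(P_t\) is the quotient of \(S^3\times J\times D^2\) by
\[k\cdot(x,g,z)=(\rho_{a_1}(k)x,\ r_t(k)g,\ kz),\qquad r_t=(\rho_{a_2(t)},\rho_{a_3(t)}),\quad k\in K_-.\]
Regard the unit complex numbers as a subgroup of \(\Delta S^3\subset J\). Then
\[r_{t+1}(e^{i\theta})=e^{ia_1^2\beta\theta}\,r_t(e^{i\theta}),\qquad r_t(j)=(j,j).\]
Write \(x=x_1+x_2j\) with \(x_1,x_2\in\C\). The element \(e^{i\theta}\) multiplies \(x_1\) and \(x_2\) by \(e^{ia_1\theta}\), and \(j\) sends \((x_1,x_2)\) to \((-\bar x_2,\bar x_1)\). So on the invariant set \(R=\{x\in S^3: |x_1x_2|\geq\frac14\}\), the function
\[w(x)=\left(\frac{ix_1x_2}{|x_1x_2|}\right)^{a_1\beta/2}\]
satisfies \(w(e^{i\theta}\cdot x)=e^{ia_1^2\beta\theta}w(x)\) and \(w(j\cdot x)=\overline{w(x)}\). These identities say that \(w(k\cdot x)\,r_t(k)=r_{t+1}(k)\,w(x)\) for all \(k\in K_-\). Hence
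\begin{equation}\label{iso}
(x,g,z)\mapsto(x,w(x)g,z)
\end{equation}
induces an isomorphism \(P_t\to P_{t+1}\) over \(A_-=(R\times\{|z|\leq\frac12\})/K_-\). Round off the corners of \(A_-\) inside \(\{|z|>\frac13\}\), and let \(A=A_-\sqcup A_+\).

\smallskip
\emph{Step 2: the first gluing.} Glue \(P_{t+1}\times[0,1]\) to \(-P_t\times[0,1]\) over \(A\times\{0\}\), using \eqref{iso}. The result is an admissible bundle \(V_t\), whose base does not depend on \(t\), with
\[\partial V_t=P_{t+1}\sqcup-P_t\sqcup S_t.\]
Here \(S_t\) lies over the double \(B'\) of \(B\setminus\operatorname{int}A\). Let \(A'=A'_-\sqcup A'_+\subset B'\) be the domain where \(|z|\leq\frac14\). Its interior contains the singular set of \(B'\).

We claim that \(S_t|_{A'}\) does not depend on \(t\). The group \(K_-/\Gamma\) acts freely on \(S^3\) with quotient \(\R P^2\), and the image of \(\{|x_1x_2|\leq\frac14\}\) is a disc \(U\subset\R P^2\). Choose a section \(\sigma:U\to S^3\). It identifies the part of \(P_t\) lying over \(U\) on which \(|z|\leq\frac14\) with
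\[\big(U\times J\times\{|z|\leq\tfrac14\}\big)/\Gamma.\]
The group \(\Gamma\) acts on \(J\) through \(r_t|_\Gamma\), which is independent of \(t\) because \(|\Gamma|\) divides \(a_1^2\beta\). Over \(A'_-\), the bundle \(S_t\) consists of two copies of this piece, joined over \(\partial U\) by
\[(u,g,z)\mapsto(u,w(\sigma(u))g,z).\]
This map does not involve \(t\) either, which proves the claim.

\smallskip
\emph{Step 3: the second gluing.} By the claim we may glue \(V_t\) to \(-V_{t-1}\) over \(A'\). We get an admissible bundle with boundary
\[P_{t+1}\sqcup-P_t\sqcup-P_t\sqcup P_{t-1}\sqcup N_0,\]
where \(N_0\) lies over the double of \(B'\setminus\operatorname{int}A'\). All points with \(z=0\) have been removed from \(N_0\), so \(J\) acts freely on it. Lemma~\ref{cob} completes the proof.
\end{proof}

\begin{rem*}
In \cite[Section 5]{G2}, \(\delta\) is evaluated as a difference of generalized Dedekind sums. These are treated as constant in \(t\) in \cite[Section 6]{G2}. In fact they can contain a term linear in \(t\), as Lemma~\ref{affine} allows. This does not affect the conclusions drawn there.
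\end{rem*}

\section{Diffeomorphism Invariants and Proof of the Theorem}\label{proof}

The remaining input is cohomological, and is established in Section~\ref{pont}.

\begin{lem}\label{top}
\begin{enumerate}
\item The number \(\int_Be(E_t)\) is nonzero and independent of \(t\), while \(\int_B\hp(TB\oplus E_t)\) is a nonconstant polynomial in \(t\).
\item If \(n\) divides \(t\), there is an isomorphism \(H^4(M_0)\to H^4(M_t)\) preserving \(\lk\) and \(\hp\).
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{main}]
For each \(t\), Lemma~\ref{psc} turns the Grove-Ziller metric on \(P_t\) into a metric \(h_t\) on \(M_t\) with \(\sec\geq0\) and \(\scal>0\). By \eqref{delta},
\[s(M_t,h_t)=\delta(P_t)-\lambda(W_t).\]
The first term on the right is affine in \(t\) by Lemma~\ref{affine}. The second is a polynomial of degree at least two, by \eqref{lam} and Lemma~\ref{top}(1). So \(s(M_t,h_t)\) is a nonconstant polynomial in \(t\). Its values at integers are rational, hence so are its coefficients.

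Let \(d>0\) be a common multiple of \(n\) and of the denominators of these coefficients, and let \(t\in d\Z\). Then \(s(M_t,h_t)\equiv s(M_0,h_0)\bmod\Z\), so \(\mu(M_t)=\mu(M_0)\). By Lemma~\ref{top}(2) and Theorem~\ref{class}, \(M_t\) is diffeomorphic to \(M_0=\Mab\). Pulling back the metrics \(h_t\), \(t\in d\Z\), gives metrics on \(\Mab\) with \(\sec\geq0\), \(\scal>0\) and unbounded \(|s|\). By Lemma~\ref{comps} they meet infinitely many components of \(\modse(\Mab)\).
\end{proof}

\section{Pontryagin Class and Linking Form}\label{pont}

This section proves Lemma~\ref{top}. The groups \(K_\pm\subset S^3\) act freely on the contractible unit sphere \(S^\infty\subset\HH^\infty\). Put
\[X=Y(S^\infty),\qquad\hat B=Y(S^\infty\times S^3),\qquad\hat M_t=Y(S^\infty\times S^3\times S^3).\]
The projection \(\hat M_t\to M_t\) is a homotopy equivalence. Since stabilizers are finite, \(\hat B\to B\) is an isomorphism on real cohomology, and the same is true over each half. The orbifold bundles \(TB\) and \(E_t\) pull back to ordinary vector bundles over \(\hat B\), with the same real characteristic classes. We have two oriented \(S^3\) bundles
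\[\hat M_t\to\hat B\to X.\]
The first is the sphere bundle of \(E_t\), and the second does not depend on \(t\). As \(M_t\) is 2-connected, so are \(\hat B\) and \(X\).

The space \(X\) is the union of \(X_\pm\simeq BK_\pm\) along \(BQ\). Let \(c\in H^4(BS^3)\) be the generator which restricts on a maximal torus to the square of a generator of \(H^2\). Since \(BK_\pm\to BS^3\) is an \(\R P^2\) bundle, \(H^4(BK_\pm)\cong\Z\) is generated by \(c\). Restricting to the identity component shows that \(\rho_r^*c=r^2c\). Since \(Q\) acts freely on \(S^3\), we have \(H^3(BQ)=0\), and \(H^4(BQ)\cong\Z/8\) is generated by \(c\). The Mayer-Vietoris sequence therefore gives
\[H^4(X)=\Lambda:=\{(x,y)\in\Z^2\mid x\equiv y\bmod8\}.\]

The \(m\)-th factor of \(G=(S^3)^3\) defines a principal \(S^3\) bundle over \(X\) with characteristic class
\[\gamma_m=(a_m(t)^2,\ b_m(t)^2).\]
Thus \(\hat B\to X\) has Euler class \(\pm\gamma_1\). The bundle \(E_t\) is pulled back from the spin bundle \(Y(S^\infty\times\HH)\to X\). Orient \(\HH\) as \(\C\oplus\C j\). From the weights \(a_2(t)\mp a_3(t)\) and \(b_2(t)\mp b_3(t)\) we read off the Euler class and the spin characteristic class of this bundle:
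\begin{align}
e_t&=\gamma_2-\gamma_3=e_0+2t\alpha\beta\,\gamma_1,\label{et}\\
q_t&=\gamma_2+\gamma_3=q_0+2t\big(a_1^2\beta(a_2+a_3+ta_1^2\beta),\ b_1^2\alpha(b_2+b_3+tb_1^2\alpha)\big).\label{qt}
\end{align}
The two Gysin sequences now give
\begin{equation}\label{gysin}
H^4(\hat B)=\Lambda/\langle\gamma_1\rangle,\qquad H^4(M_t)=\Lambda/\langle\gamma_1,e_t\rangle.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{top}(1)]
Let \(\phi:\Lambda\to\R\) be pullback to \(H^4(\hat B,\R)=H^4(B,\R)\) followed by integration over \(B\). It does not depend on \(t\). By \eqref{gysin} it is nonzero and kills \(\gamma_1\), so
\[\phi(x,y)=\kappa\left(\frac x{a_1^2}-\frac y{b_1^2}\right)\]
for some constant \(\kappa\neq0\). Hence \(\int_Be(E_t)=\phi(e_t)=-8\kappa n/(a_1^2b_1^2)\), which is nonzero and constant. By \eqref{qt},
\[\int_B\hp(TB\oplus E_t)=\mathrm{const}+2\kappa\big(\beta(a_2+a_3)-\alpha(b_2+b_3)\big)t+2\kappa\big(a_1^2\beta^2-b_1^2\alpha^2\big)t^2.\]
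Suppose the coefficients of \(t\) and \(t^2\) both vanish. Then
\[8n\alpha=a_1^2\beta\alpha(b_2+b_3)-b_1^2\alpha^2(a_2+a_3)=(a_1^2\beta^2-b_1^2\alpha^2)(a_2+a_3)=0.\]
So \(\alpha=0\), hence \(\beta=0\), hence \(n=0\). This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{top}(2)]
By \eqref{et} and \eqref{gysin}, all the groups \(H^4(M_t)\) are the same quotient \(H\) of \(\Lambda\), of order \(|n|\). We show that this identification has the required properties.

Stably, \(TM_t\) is the pullback of \(TB\oplus E_t\). So \(\hp(M_t)\) is the image of \(\hp(TB)+q_t\in H^4(\hat B)\). Since \(4\) divides \(\alpha\) and \(\beta\), \eqref{qt} shows that \(q_t-q_0\in8t\Z^2\subset t\Lambda\). Thus \(\hp(M_t)=\hp(M_0)\) in \(H\) when \(n\) divides \(t\).

For the linking form we use, as in \cite{GKS2}, generators supported in the two halves. Let \(u_-=(8,0)\) and \(u_+=(0,8)\). The second coordinate identifies \(\Lambda/\langle u_-\rangle\) with \(\Z\), and \(\gcd(b_1^2,b_2^2-b_3^2)=1\). So \(u_-\) generates \(H\), and likewise so does \(u_+\). It therefore suffices to show that \(\lk(u_+,u_-)\) is independent of \(t\).

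The class \(u_\pm\) lifts to \(H^4(X,X_\mp)\). Over \(\R\), the pullback of this lift to \(\hat B\) is represented by a 4-form \(\omega_\pm\) supported in the interior of \(B_\pm\), with \(\int_B\omega_\pm=\phi(u_\pm)\). In \(M_t\) the two lifts are Poincar\'e dual to disjoint integral cycles, one in each half. Let \(\pi:W_t\to B\) be the projection, and choose a 3-form \(\theta\) on \(W_t\) with \(d\theta=\pi^*\omega_+\) on \(M_t\). Up to a universal sign, the rational linking number of the two cycles is \(\int_{M_t}\theta\wedge\pi^*\omega_-\), and \(\lk(u_+,u_-)\) is its residue modulo \(\Z\). Since \(\omega_+\wedge\omega_-=0\), Stokes' theorem and \eqref{int} give
\begin{align*}
-\int_{M_t}\theta\wedge\pi^*\omega_-&=\int_{W_t}(\pi^*\omega_+-d\theta)\wedge\pi^*\omega_-\\
&=\pi^*[\omega_+]\cdot\pi^*[\omega_-]=\frac{\phi(u_+)\phi(u_-)}{\phi(e_t)}.
\end{align*}
The right side does not depend on \(t\).
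\end{proof}

\end{document}
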